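\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontshape{n}\selectfont Sh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
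\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform local-global divisibility over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over global function fields the failure of local-global divisibility on abelian varieties is uniformly bounded, in every dimension. For fields $k$ of degree at most $d$ over $\F_p(t)$, a single integer $N(g,d,p)$ annihilates the locally trivial classes in $\HH^1(k,A[m])$ for all semiabelian varieties $A/k$ of dimension $g$ and all $m$ prime to $p$. Hence the questions of Cassels and of Dvornicich and Zannier have positive answers away from a finite set of primes which depends only on $g$, $d$ and $p$. Examples show that the dependence on $g$ and on $d$ is necessary.
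\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian variety $A$ over a global field $k$. One says that the \emph{local-global principle for divisibility by $m$} holds in $\HH^r(k,A)$ if every class which becomes a multiple of $m$ over all completions of $k$ is already a multiple of $m$. The case $r=0$ is the problem of Dvornicich and Zannier \cite{DZ}. The case $r=1$ contains the question of Cassels \cite[Problem 1.3]{Cas} whether $\Sha(k,A)\subset m\HH^1(k,A)$. Both are controlled by the groups
\[
 \Sha^1(k,A[m])\subset\Sha^1_\omega(k,A[m])\subset\HH^1(k,A[m])
\]
of classes which vanish at all, respectively almost all, places, and by the same groups for the dual variety $A^\vee$.

The principle can fail at any prescribed prime \cite{Cr1}, so the problem is to bound its failure independently of $A$. For a number field $k$ and $m$ a power of a prime $\ell$, the following is known.
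\begin{enumerate}
\item For each $A$ the principle holds when $\ell$ exceeds a bound depending on $A$ \cite[Theorems C and D]{CS}.
\item\label{it:ell} For elliptic curves the bound depends only on $[k:\Q]$ \cite{CS,PRV}. The proofs use Merel's theorem.
\item For tori of dimension less than $\ell-1$ the principle holds for points \cite{ACP}.
\item For principally polarized surfaces and varieties of $\GL_2$-type, a failure at a suitable large $\ell$ produces a point of order $\ell$ on an isogenous variety over an extension of bounded degree \cite{GR1,GR2}.
\end{enumerate}
No uniform bound is known for abelian varieties of any given dimension $g\ge2$.

In characteristic $p$, Creutz and Voloch \cite{CV} determined $\Sha^1(k,E[p^n])$ for elliptic curves $E$. They asked \cite[Remark 3]{CV} for an analogue of \eqref{it:ell} at the primes $\ell\ne p$, in terms of genus or gonality. We prove one in every dimension, and we also bound the failure at the exceptional primes.

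\begin{Theorem}\label{thm:main}
For all $g,d\ge1$ and every prime $p$ there is a positive integer $N=N(g,d,p)$ with the following property. If $[k:\F_p(t)]\le d$, if $A/k$ is a semiabelian variety of dimension at most $g$, and if $p\nmid m$, then
\[
 N\cdot\Sha^1_\omega(k,A[m])=0\,.
\]
\end{Theorem}

\begin{Corollary}\label{cor:main}
Let $k$, $A$, $m$ and $N$ be as above, with $A$ an abelian variety.
\begin{enumerate}
\item If $P\in A(k)$ lies in $mA(k_v)$ for almost all $v$, then $NP\in mA(k)$.
\item If $\xi\in\HH^1(k,A)$ is divisible by $m$ over every completion, then $N\xi\in m\HH^1(k,A)$. In particular $N\cdot\Sha(k,A)\subset m\HH^1(k,A)$.
\item If $m$ is prime to $N$, the local-global principle for divisibility by $m$ holds in $\HH^r(k,A)$ for all $r\ge0$.
\end{enumerate}
\end{Corollary}

The function field of a curve of gonality $\gamma$ over $\F_{p^e}$ has degree $e\gamma$ over $\F_p(t)$. So for a given field of constants $N$ depends only on the dimension and the gonality. Nothing is assumed about the reduction, endomorphisms or polarizations of $A$, or about the finiteness of $\Sha(k,A)$.

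The proof compares weights of Frobenius at one place of small degree. The difficulty is that $A$ may degenerate at every such place, and then a Galois submodule of $A[\ell]$ could have the wrong weight. The next theorem rules this out. Write $c_w(A)$ for the number of geometric components of the N\'eron fibre at $w$.

\begin{Theorem}\label{thm:comp}
There is a constant $\kappa=\kappa(g,d,p)$ with the following property. Let $L/\overline\F_p(t)$ be separable of degree at most $d$, and let $A/L$ be a geometrically simple semistable abelian variety of dimension at most $g$. If $A\to A'$ is an $L$-isogeny of degree prime to $p$, then $\kappa^{-1}\le c_w(A')/c_w(A)\le\kappa$ at every place $w$ of $L$.
\end{Theorem}

In the absence of degeneration this input is not needed, and the argument also applies to number fields.

\begin{Theorem}\label{thm:nf}
Given $g$, $d$ and two distinct primes $p,p'$, there is a positive integer $N$ with the following property. Let $[k:\Q]\le d$, and let $A/k$ be an abelian variety of dimension $g$ with potentially good reduction at some place above $p$ and at some place above $p'$. Then $N\cdot\Sha^1_\omega(k,A[m])=0$ for all $m\ge1$.
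\end{Theorem}

\begin{Remark}
Our constants are not effective. We do not treat powers of the characteristic, and we do not know whether the dependence of $N$ on the field of constants is necessary. The general problem over number fields remains open.
\end{Remark}

Section~\ref{sec:div} deduces the other results from Theorem~\ref{thm:comp}, using a quantitative form of the criterion of \c Ciperiani and Stix \cite[Theorem D]{CS}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:proof} proves Theorem~\ref{thm:comp}.

For elliptic curves Theorem~\ref{thm:comp} follows from the growth of the gonality of modular curves \cite{Po}. In higher dimension the closest earlier result is the uniform boundedness of torsion over function fields of characteristic $0$, proved by Looper and Yap \cite{LY}; see also Gao and Gu \cite{GG}. As in those papers, an Arakelov inequality compares the height with the conductor. We use it on the moduli space rather than on the abelian variety. Sections vanishing to high order along the boundary of a level cover go back to Nadel \cite{Na}. The passage to a Zariski closure in moduli is in the spirit of \cite{AV}, and the use of Frattini subgroups follows \cite{CT}.

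\section{Locally trivial classes and weights}\label{sec:div}

Part (2) of the following lemma is essentially the criterion of \c Ciperiani and Stix.

\begin{Lemma}\label{lem:coh}
Let $T$ be a free $\Z_\ell$-module of rank $n\ge1$, let $G\subset\GL(T)$ be a closed subgroup, and let $T'\subset T$ be a saturated $G$-stable submodule. Let $\Lambda\subset\End(T)$ be the $\Z_\ell$-algebra generated by $G$. Suppose that $\phi\in G$ and $f\in\Z_\ell[X]$ are such that $f(\Ad\phi)$ kills $\Lambda$, and put $r=\det(f(\phi)\mid T')$.
\begin{enumerate}
\item For some positive integer $c=c(n,\ell)$, all the groups $\HH^1(G,T'/\ell^aT')$ are killed by $cr^2$.
\item If $r$ is a unit and $\ell$ is large in terms of $n$, these groups vanish.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $1\in\Lambda$ we have $f(1)=0$, so $\det(\phi-1\mid T')$ divides $r$. Hence $r$ times any class is represented by a cocycle $\xi$ with $\xi(\phi)=0$. Consider the group of affine transformations
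\[
 \widetilde G=\{(\gamma,t)\in G\ltimes T' : t\equiv\xi(\gamma)\bmod\ell^aT'\}\subset\GL_{n+1}(\Z_\ell)\,.
\]
It contains $(\phi,0)$. Its intersection with the congruence subgroup of level $\ell^2$ is torsion free of rank at most $(n+1)^2$. By \cite[Theorems 3.10 and 4.5]{DDMS}, this intersection contains a uniform subgroup $U$ which is normal in $\widetilde G$, of index bounded in terms of $n$ and $\ell$.

The set $\log U$ is a $\Z_\ell$-module of pairs $(x,t)\in(\Lambda\otimes\Q_\ell)\oplus T'$, and it is stable under $\Ad\phi\oplus\phi$. If it contains $(x,t)$, then it contains $(0,f(\phi)t)$, and hence $(0,rt)$ by the Cayley--Hamilton theorem. The translations in $\widetilde G$ are those by $\ell^aT'$, so $rt\in\ell^aT'$. The translation part of $\exp(x,t)$ is $\frac{e^x-1}{x}\,t$. Therefore $r\xi$ vanishes on the image of $U$ in $G$, and corestriction gives the claim.

(2) Let $J\subset\Lambda$ be the annihilator of the semisimplification of $T/\ell T$, and put $P_j=G\cap(1+J^j)$. It suffices to show that $\HH^1(G,W)=0$ for each composition factor $W$ of $T'/\ell T'$. A subgroup of $\GL_n(\F_\ell)$ which acts semisimply has trivial $\HH^1$ with values in $\F_\ell^n$ when $\ell$ is large in terms of $n$ \cite[Theorem E]{No}. So $\HH^1(G/P_1,W)=0$. The groups $P_j$ shrink to the identity, and $P_j/P_{j+1}\subset J^j/J^{j+1}$ is killed by $f(\Ad\phi)$. As $f(\phi)$ is invertible on $W$, we get $\Hom_G(P_1,W)=0$. Now apply inflation and restriction.
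\end{proof}

To find a suitable $\phi$ we use a place $v$ at which the abelian variety $A$ has semistable reduction with split torus. Let $q$ be the size of the residue field, let $F\in\Gal(k_s/k)$ be an arithmetic Frobenius at $v$, and let $P\in\Z[X]$ be the Weil polynomial of the abelian part of the reduction. Over $k_v$ we have the Raynaud uniformization $A=\widetilde A/\Pi$, where $\Pi$ is a lattice and $\widetilde A$ is an extension of an abelian variety with good reduction by a torus $T_0$. The valuation embeds $\Pi$ in the cocharacter group $X_*(T_0)$ with index $c_v(A)$ \cite[Chapter III]{FC}.

Let $M\subset A(k_s)$ be a finite Galois submodule of order prime to $q$. Let $M_t\subset M_f\subset M$ be the subgroups coming from torsion points of $T_0$ and of $\widetilde A$. The isogeny $A\to A/M$ has index $\#M_t$ on cocharacter groups and index $\#(M/M_f)$ on lattices. Thus
\begin{equation}\label{eq:comp}
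 c_v(A/M)/c_v(A)=\#M_t/\#(M/M_f)\,.
\end{equation}
The groups $M_t$, $M_f/M_t$ and $M/M_f$ have at most $2\dim A$ generators, and they are killed by $F-q$, $P(F)$ and $F-1$ respectively. These three polynomials have nonzero pairwise resultants, bounded in terms of $q$ and $\dim A$. Writing $M[\,\cdot\,]$ for a kernel, we conclude that
\begin{equation}\label{eq:bal}
 \frac{\#M[F-q]}{\#M[F-1]}\asymp\frac{c_v(A/M)}{c_v(A)}\,,
\end{equation}
with implied constants depending only on $q$ and $\dim A$.

Suppose $\dim A=g\ge1$. For $\phi\in\Gal(k_s/k)$ let $\alpha_1,\dots,\alpha_{2g}$ be the eigenvalues of $\phi$ on $T_\ell A$, and let $\alpha_0$ be its eigenvalue on $\Z_\ell(1)$. Put
\[
 R(\phi)=\prod_{i=0}^{2g}\ \prod_{j,h=1}^{2g}(\alpha_i-\alpha_j/\alpha_h)\in\Z_\ell\,.
\]

\begin{Proposition}\label{prop:sep}
There is $\epsilon=\epsilon(g,d,p)>0$ with the following property. Let $A/k$ be an abelian variety of dimension $g$. Assume either that $[k:\F_p(t)]\le d$, or that $[k:\Q]\le d$ and $A$ has potentially good reduction at a place above $p$. Then for every $\ell\ne p$ some $\phi\in\Gal(k_s/k)$ satisfies $|R(\phi)|_\ell\ge\epsilon$.
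\end{Proposition}

\begin{proof}
Otherwise there is a sequence $(k_i,A_i,\ell_i)$ with $\sup_\phi|R(\phi)|_{\ell_i}\to0$. This persists under isogenies and finite extensions. In the function field case we may assume $k_i/\F_p(t)$ separable, after replacing $t$ by a $p$-power root, and we let $v_i$ be a place above $t=0$. In the number field case $v_i$ is the given place.

Adjoin the $3$- or $4$-torsion, choosing one prime to $p$. Then $A_i$ has split semistable reduction at $v_i$, it is semistable everywhere in the function field case, and all its endomorphisms are defined over $k_i$ \cite{Si}. So we may assume that $A_i=\prod_jA_{ij}$, with $A_{ij}$ geometrically simple of dimension independent of $i$. We may also assume that $\ell_i=\ell$ is constant or that $\ell_i\to\infty$.

Fix a nonprincipal ultrafilter on the indices; ``almost all'' will refer to it. Let $\cO$ be the quotient of $\prod_i\Z_{\ell_i}$ by the sequences whose absolute values tend to $0$ along the ultrafilter. In the first case $\cO=\Z_\ell$. In the second $\cO$ is the ultraproduct of the $\F_{\ell_i}$, a field of characteristic $0$. Let $G_i$ be the image of Galois on $\bigoplus_jT_{\ell_i}A_{ij}\oplus\Z_{\ell_i}(1)$. Choose bases. The image $G$ of $\prod_iG_i$ acts on a free $\cO$-module $\bigoplus_jT_j\oplus\cO$. The regular function $R$ vanishes on $G$, and so on its Zariski closure $\mathbf G$.

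We may assume $\mathbf G$ connected. Indeed, $G\cap\mathbf G^0$ comes from open subgroups of the $G_i$ of index $[\mathbf G:\mathbf G^0]$. In the first case this is because it is open in $G$, hence defined by a congruence. In the second it is defined by finitely many polynomial equations, and \L o\'s's theorem applies. We replace the $k_i$ by the corresponding extensions, whose degrees are still bounded.

Let $F\in G$ be the image of a sequence of Frobenius elements $F_i$ at $v_i$. For almost all $i$ the residue field has the same size $q$, and $A_{ij}$ has the same Weil polynomial $P_j$. So $(F-q)(F-1)P_j(F)$ kills $T_j$. By \eqref{eq:bal} and Theorem~\ref{thm:comp}, or by good reduction in the number field case, the ratios $\#M[F_i-q]/\#M[F_i-1]$ are bounded above and below. The bounds are uniform in $i$ and in the finite Galois submodule $M\subset A_{ij}[\ell_i^\infty]$.

We claim that $q$ and $1$ have the same multiplicity as eigenvalues of $F$ on every saturated $G$-stable submodule $T'\subset T_j$. Let $\delta$ be the difference of the multiplicities. In the first case, $T'/\ell^aT'$ defines for almost all $i$ a Galois submodule of $A_{ij}[\ell^a]$, on which $F_i$ acts as $F$. Its ratio is $\ell^{a\delta+O(1)}$, and we let $a\to\infty$. In the second case, $T'$ defines for almost all $i$ a Galois submodule of $A_{ij}[\ell_i]$ with ratio $\ell_i^\delta$. In both cases $\delta=0$.

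The same equality of multiplicities then holds on the irreducible constituents over the fraction field of $\cO$. It also holds on each absolutely irreducible constituent $W$ of $T_j$, since conjugate constituents have the same multiplicities. The remaining eigenvalues are roots of $P_j$. Hence $\det(F\mid W)$ is an algebraic number all of whose complex absolute values equal $q^{\dim W/2}$.

Over an algebraic closure, $\mathbf G$ acts on the semisimplification of our representation through a connected reductive group. Write the image of $F$ as $zs$, with $z$ central and $s$ in the derived group. Then $z$ acts on $W$ by a scalar $z_W$ with $z_W^{\dim W}=\det(F\mid W)$, and on the cyclotomic line by $q$. So the eigenvalues of $z$ satisfy $|\alpha_0|=q$ and $|\alpha_j|=\sqrt q$ for $j\ge1$. It follows that $R(z)\ne0$. This is a contradiction, since $R$ depends only on characteristic polynomials.
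\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nf}]
Let $\ell\ne p$, and let $G$ be the image of Galois on $T=T_\ell A$. By Chebotarev's theorem $\Sha^1_\omega(k,A[\ell^a])\subset\HH^1(G,A[\ell^a])$. It suffices to kill the former group by a power of $\ell$ which depends only on $g,d,p,\ell$ and equals $1$ for large $\ell$.

If $A$ is an abelian variety, take $\phi$ from Proposition~\ref{prop:sep}. Apply Lemma~\ref{lem:coh} with $T'=T$ and $f=\prod_{j,h}(X-\alpha_j/\alpha_h)$. Then $r$ divides $R(\phi)$, so $|r|_\ell\ge\epsilon$, and $r$ is a unit once $\ell>1/\epsilon$. This proves Theorem~\ref{thm:main} for abelian varieties. Applied with both $p$ and $p'$, it proves Theorem~\ref{thm:nf}.

Now let $A$ be an extension of an abelian variety $B$ by a torus $T_0$. After multiplying by an elliptic curve we may assume $B\ne0$. By restriction and corestriction along an extension of bounded degree, we may assume $T_0$ split. By the abelian case, a bounded multiple of any class in $\Sha^1_\omega(k,A[\ell^a])$ comes from $\HH^1(G,T_0[\ell^a])$. Take $\phi$ from Proposition~\ref{prop:sep} for $B$, and apply Lemma~\ref{lem:coh} with $T'=T_\ell T_0$ and
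\[
 f=\prod_{j,h\ge1}(X-\alpha_j/\alpha_h)\prod_{j\ge1}(X-\alpha_0/\alpha_j)\,.
\]
This polynomial is allowed because $\Lambda$ preserves $T'$ and acts on it by scalars. We have $r=f(\alpha_0)^{\dim T_0}$, and $f(\alpha_0)$ divides $R(\phi)$. The result follows as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The obstruction to dividing a class of $\HH^r(k,A)$ by $m$ is its image in $\HH^{r+1}(k,A[m])$. In (1) this image lies in $\Sha^1_\omega(k,A[m])$. In (2) it lies in $\Sha^2(k,A[m])$, which is dual to $\Sha^1(k,A^\vee[m])$ by Poitou--Tate duality. Both groups are killed by $N$. This also gives (3) for $r\le1$. For $r\ge2$ the principle always holds \cite[Theorem 2.1]{Cr2}.
\end{proof}

\section{Examples}\label{sec:ex}

Every odd prime $\ell\ne p$ divides $N(1,d,p)$ for large $d$ and $N(g,1,p)$ for large $g$, as we now show. The finite group used here is of the kind introduced in \cite{DZ}.

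\begin{Proposition}
Let $\ell\ne p$ be an odd prime. There are a global field $k$ of characteristic $p$ and an elliptic curve $E/k$ such that $\Sha^1(k,E[\ell^2])$ contains $(\Z/\ell\Z)^2$. There is also an abelian variety $A/\F_p(t)$ such that $\Sha^1(\F_p(t),A[\ell^2])$ contains $(\Z/\ell\Z)^2$.
\end{Proposition}

\begin{proof}
Take $q\equiv1\bmod\ell^2$, and let $k_1\subset k_2$ be the function fields of the modular curves $X(\ell)$ and $X(\ell^2)$ over $\F_q$. Let $E/k_1$ be the universal elliptic curve. Then $k_2=k_1(E[\ell^2])$ has Galois group $1+\ell\,\mathfrak{sl}_2(\F_\ell)$ over $k_1$. It is ramified only at the cusps, where inertia is generated by elements $1+\ell x$ with $x$ nilpotent.

Fix a nonsquare $u\in\F_\ell$, and let $\mathfrak n$ be the plane of matrices $\left(\begin{smallmatrix}a&b\\-ub&-a\end{smallmatrix}\right)$. Its nonzero elements are invertible. If $k$ is the fixed field of $G=1+\ell\mathfrak n$, then $k_2/k$ is unramified, so its decomposition groups are cyclic.

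A linear map $c:\mathfrak n\to\F_\ell^2$ defines a cocycle $1+\ell x\mapsto\ell c(x)$ with values in $E[\ell^2]=(\Z/\ell^2\Z)^2$. It is a coboundary on each cyclic subgroup, because $c(x)\in x\F_\ell^2$. It is a coboundary on $G$ only if $c(x)=xy$ for a fixed vector $y$. The maps $c$ form a space of dimension $4$, and these coboundaries form a subspace of dimension $2$. This proves the first claim. For the second, choose a separating element $t\in k$, let $A$ be the Weil restriction of $E$ to $\F_p(t)$, and apply Shapiro's lemma.
\end{proof}

\section{The proof of Theorem~\ref{thm:comp}}\label{sec:proof}

Put $\F=\overline\F_p$ and $K=\F(t)$, with separable closure $K_s$. Varieties are over $\F$ unless stated otherwise. We use the Tate conjecture for homomorphisms, due to Zarhin and Mori (see \cite{Za}). It says that for abelian varieties over a finitely generated field of characteristic $p$ and $\ell\ne p$, every Galois equivariant map $V_\ell B\to V_\ell B'$ lies in $\Hom(B,B')\otimes\Q_\ell$.

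A sequence of counterexamples will give a sequence of curves in a moduli space of pairs of abelian varieties. We show that, for one fixed prime $\ell$, the $\ell$-adic monodromy of some of these curves is open in that of their Zariski closure. The two universal families are then isogenous over the closure, and this single isogeny bounds the ratios of component groups.

\subsection{Reduced abelian varieties}

Let $L/K$ be finite separable, with curve $C$ of genus $g_C$. Let $B/L$ be a semistable abelian variety with set of bad places $S$. Write $B_w$ for the identity component of the N\'eron fibre at $w$, write $\omega_B$ for the bundle of invariant differentials, and put $h(B)=\deg\omega_B$. This is a nonnegative integer \cite[Chapter V]{FC}.

We use the logarithmic Dieudonn\'e crystal $\DD(B)$ on $(C,S)$ of \cite[\S\S4--5]{KT}, in its contravariant form; see also \cite[Chapter 8]{TV} and \cite[\S1]{MP}. It is locally free, additive in $B$, and compatible with finite separable base change. It extends the usual crystal on $C\smallsetminus S$. Its reduction modulo $p$ is a vector bundle $\cH=\cH(B)$ of rank $2\dim B$, with a logarithmic connection $\nabla$ and maps $\sF:\Fr^*\cH\to\cH$ and $\sV:\cH\to\Fr^*\cH$. It has the following properties.
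\begin{enumerate}
\item[(a)] There is a functorial exact sequence $0\to\omega_B\to\cH\to\omega_{B^\vee}^\vee\to0$. Moreover $\ker\sF=\im\sV=\Fr^*\omega_B$ and $\ker\sV=\im\sF$.
\item[(b)] The summand of a fibre $\cH_w$ on which $\sF$ and $\sV$ are both nilpotent is functorially isomorphic to the corresponding summand in $\HH^1_{\rm dR}$ of the abelian quotient of $B_w$.
\end{enumerate}
Property (b) comes from the weight filtration, whose other two graded pieces are \'etale and multiplicative. By (a) we have $\coker\sF\simeq\Fr^*\omega_B=\ker\sF$. Hence $p\deg\cH=\deg\cH$, so $\deg\cH=0$ and $h(B^\vee)=h(B)$.

Call a subbundle of $\cH$ \emph{invariant} if it is preserved by $\nabla$, $\sF$ and $\sV$. Call $B$ \emph{reduced} if no invariant subbundle has positive degree. The next lemma is a version of Langton's argument \cite{Lgt}. Isogenies are used in a similar way to lower heights in \cite{Yu}.

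\begin{Lemma}\label{lem:red}
There is an $L$-isogeny $B\to B_1$ of $p$-power degree with $B_1$ and $B_1^\vee$ reduced. Being reduced is preserved by products and by isogenies of degree prime to $p$. A semistable abelian variety which becomes reduced over a finite separable extension is reduced.
\end{Lemma}

\begin{proof}
The last two assertions follow directly from the definition. For the first, it suffices to show that $B$ is reduced if its height is minimal under $p$-power isogenies, since the same is then true of $B^\vee$.

Let $\cH'\subset\cH$ be invariant, and put $\mathcal Q=\cH/\cH'$. Over $C\smallsetminus S$ the preimage of $\cH'$ in $\DD(B)$ is a Dieudonn\'e crystal. On a smooth variety over $\F$ these are equivalent to $p$-divisible groups \cite[Main Theorem 1]{dJ}. So this preimage is $\DD(B')$ for a quotient $B'$ of $B$ by a subgroup scheme of $B[p]$. On all of $C$ the quotient $\DD(B)/\DD(B')$ is killed by $p$, and it has projective dimension at most one over a smooth lift of $C$ to $W(\F)$. It is therefore torsion free on $C$, and so equals $\mathcal Q$.

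Apply the snake lemma to $\sF$ on the sequence $0\to\DD(B')\to\DD(B)\to\mathcal Q\to0$. This gives an exact sequence
\[
 0\to\ker\sF_{\mathcal Q}\to\Fr^*\omega_{B'}\to\Fr^*\omega_B\to\coker\sF_{\mathcal Q}\to0\,.
\]
Thus $p\,h(B')-p\,h(B)=(p-1)\deg\mathcal Q=-(p-1)\deg\cH'$. Minimality gives $\deg\cH'\le0$.
\end{proof}

\begin{Lemma}\label{lem:ar}
Suppose $B$ is reduced. Put $r=2\dim B$ and $\chi=\max(0,2g_C-2+\#S)$. Then $h(B)\le r^2p^r\chi$.
\end{Lemma}

\begin{proof}
Let $\cH_j$ be the Harder--Narasimhan filtration of $\cH$, with slopes $\mu_1>\dots>\mu_s$. For a bundle $\mathcal E$ of rank at most $r$ on $C$ one has
\[
 \mu_{\max}(\Fr^*\mathcal E)\le p\mu_{\max}(\mathcal E)+r\chi\,,\qquad
 \mu_{\min}(\Fr^*\mathcal E)\ge p\mu_{\min}(\mathcal E)-r\chi
\]
by \cite[\S2]{Lgr}. Suppose that $\mu_j>p\max(\mu_{j+1},0)+r\chi$ for some $j<s$. Then the maps
\[
 \cH_j\to(\cH/\cH_j)\otimes\Omega^1_C(S)\,,\qquad\Fr^*\cH_j\to\cH/\cH_j\,,\qquad\cH_j\to\Fr^*(\cH/\cH_j)
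\]
induced by $\nabla$, $\sF$ and $\sV$ all vanish, by comparison of slopes. So $\cH_j$ is invariant of positive degree, which is excluded. Since $\mu_s\le0$, descending induction gives $\mu_1\le rp^r\chi$. Finally $h(B)\le\mu_1\dim B$.
\end{proof}

\begin{Lemma}\label{lem:rigid}
Let $f:B\to B'$ be an isogeny of reduced abelian varieties. Suppose that at some place $w$ the induced maps $B_w\to B'_w$ and $(B'^\vee)_w\to(B^\vee)_w$ are divisible by $p$. Then $f$ is divisible by $p$.
\end{Lemma}

\begin{proof}
The kernel of $f^*:\cH(B')\to\cH(B)$ is invariant, so the image has degree at least $0$. The saturation of the image is invariant, so it has degree at most $0$. Hence the image is a subbundle, and $f^*$ has constant rank.

Split the fibres at $w$ into the summand where $\sV$ is bijective, the summand where $\sF$ is bijective, and the summand where both are nilpotent. The map $f^*$ respects this splitting. By (a), the first summand lies in $\omega_w$ and the second injects into $\cH_w/\omega_w$. By hypothesis $f^*$ is zero on $\omega_w$ and on $\cH_w/\omega_w$, so it kills both summands. It kills the third by (b). Thus $f^*$ vanishes at $w$, and hence everywhere. Dieudonn\'e theory over the perfect closure of $L$ shows that $f$ kills $B[p]$.
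\end{proof}

\subsection{Monodromy of degenerating families}

From now on $\ell\ne p$ is a fixed prime. Let $X$ be the product of two copies of the moduli space of principally polarized abelian varieties of some fixed dimension with level $\ell^2$ structure. Let $\cB=\cB_1\times\cB_2$ be the universal family. By \cite[Chapters IV and V]{FC}, $X$ has a smooth projective compactification $\overline X$, with strict normal crossings boundary $D=\sum D_j$, over which $\cB$ extends to a semiabelian scheme. A power of $\det\omega_{\cB}$ comes from an ample bundle on the minimal compactification. So $\det\omega_{\cB}$ is big on the closure of every subvariety of $X$.

Put $n=2\dim(\cB/X)$, $\Delta_a=1+\ell^aM_n(\Z_\ell)$ for $a\ge2$, and $\Delta=\Delta_2$. Let $X_\infty=\varprojlim X_a$ be the right $\Delta$-torsor over $X$ of bases of $T_\ell\cB$ lifting the level structure. The logarithm and exponential are inverse bijections between $\Delta$ and $\ell^2M_n(\Z_\ell)$. So a closed subgroup of $\Delta$ has the same stable subspaces and the same commutant as its Lie algebra.

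For $x\in X(K_s)$ let $L_x$ be the Galois closure of $K(x)/K$, and let $B_x/L_x$ be the fibre of $\cB$. Because of the level structure, $B_x$ is semistable and all its endomorphisms are defined over $L_x$. Call $x$ \emph{admissible} if $B_x$ is reduced, $B_x$ has a place of bad reduction, and $\End(B_x)\otimes\Q$ is a simple algebra.

Let $Y\subset X$ be a smooth irreducible locally closed subvariety. Fix a component $Y_\infty$ of its preimage in $X_\infty$, with Galois group $\Gamma\subset\Delta$. The Lie algebra $\fg=\Lie\Gamma\otimes\Ql$ is semisimple \cite[3.4.13]{De}. It acts on $V=\Ql^n$.

\begin{Lemma}\label{lem:simple}
Suppose that $x\in Y(K_s)$ is admissible. Let $\nu\in\fg$ be the logarithm of a generator of the image of inertia at a bad place $w$ of $B_x$.
\begin{enumerate}
\item Exactly one simple ideal of $\fg$ acts nontrivially on each irreducible constituent of $V$.
\item The ideal generated by $\nu$ is $\fg$.
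\end{enumerate}
\end{Lemma}

\begin{proof}
Descend $Y$, $L_x$, $x$ and $w$ to a finite field. Enlarge it so that the arithmetic fundamental group of $Y$ preserves each simple ideal of $\fg$ and each isotypic component of $V$. Let $W$ be a constituent of $V$, with isotypic projector $e$. By the Tate conjecture $e\in\End(B_x)\otimes\Ql$. The space $\nu V$ is spanned by the Tate module of the torus in $B_w$. The simple algebra $\End(B_x)\otimes\Q$ acts faithfully on the rational cocharacters of this torus. Hence $e\nu\ne0$, that is, $\nu|_W\ne0$.

Choose a simple ideal $\fa$ which acts nontrivially on $W$ and in which $\nu$ has a nonzero component $\nu_\fa$. Both assertions follow once we show that no other simple ideal $\fb$ acts nontrivially on $W$. Suppose that one does. Then multiplication $\fa\otimes\fb\to\End(V)$ is an injective map of lisse sheaves on $Y$.

Fix a $p$-adic valuation on the algebraic numbers in $\Ql$. For a closed point $y$, let $s_\fa(y)$ be the largest slope of Frobenius on $\fa$, normalized so that the size of the residue field has slope $1$. Define $s_\fb(y)$ likewise. Both sheaves are self-dual, so their smallest slopes are $-s_\fa(y)$ and $-s_\fb(y)$. The slopes of $\End(V)$ lie in $[-1,1]$, whence
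\begin{equation}\label{eq:slopes}
 s_\fa(y)+s_\fb(y)\le1\,.
\end{equation}
By \cite[Theorem 1.3.3]{DK}, on any smooth irreducible curve mapping to $Y$, each of $s_\fa$ and $s_\fb$ has a maximum, attained at all but finitely many points.

Let $U$ be the affine curve with function field $L_x$ on which $x$ maps into $Y$, and let $s$ be the maximum of $s_\fa$ on $U$. We claim that $s\ge1$; the argument is Deligne's \cite[\S1.10]{De}. The Euler product for the $L$-function of $\fa$ on $U$ shows that it has no reciprocal zeros or poles of slope less than $-s$. The slopes on $\HH^0(U_\F,\fa)$ and $\HH^2_c(U_\F,\fa)$ are at least $-s$. So the same holds on $\HH^1_c(U_\F,\fa)$. The exact sequence
\[
 \HH^0(U_\F,\fa)\to\bigoplus_{w'\notin U}\fa^{I_{w'}}\to\HH^1_c(U_\F,\fa)
\]
then gives the same bound on the inertia invariants at $w$. These contain $\nu_\fa$, on which geometric Frobenius has slope $-1$. This proves the claim.

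So $s_\fa(y_1)\ge1$ at some point $y_1$ of $Y$. If $s_\fb(y_2)>0$ at some point $y_2$, then \eqref{eq:slopes} fails at almost all points of an irreducible curve through $y_1$ and $y_2$. Hence $s_\fb=0$ everywhere, for every $p$-adic valuation. The Frobenius eigenvalues on $\fb$ are quotients of Weil numbers of equal weight, so they now have absolute value $1$ at every place. They are therefore roots of unity, and their degrees over $\Q$ are bounded. By Chebotarev's theorem, the eigenvalues of all elements of $\Gamma$ on $\fb$ lie in a finite set. This is impossible, since $\Gamma$ has Zariski dense image in the adjoint group of $\fb$.
\end{proof}

\subsection{Curves in a tower of covers}

A sequence of $K_s$-points of a variety is \emph{generic} if each proper closed subset, defined over $\F$, contains only finitely many of its terms. An $L$-point $z$ of a projective variety extends to a map from the curve of $L$, which we also call $z$.

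Let $Z$ be a normal projective variety, $\cL$ a very ample line bundle, and $E\ne0$ a connected effective Cartier divisor. Let $Z_\infty=\varprojlim Z_a\to Z$ be a tower of normal irreducible finite Galois covers, \'etale over a fixed dense open set, with group $G=\varprojlim G_a$. Suppose that the $G_a$ act compatibly on the right on the sets $\Delta/\Delta_a$.

A \emph{labelling} is a compatible family of equivariant locally constant maps from the preimage of $E$ in $Z_a$ to $\Delta/\Delta_a$. It assigns a label in $\Delta$ to each point of $Z_\infty$ above $E$. Since $G_a$ permutes the connected components of the preimage of $E$ transitively, the labels form a single orbit $\lambda\cdot G$.

\begin{Lemma}\label{lem:tower}
Fix a labelling. Let $z_i\in Z(L_i)$ be a generic sequence of nonconstant points, with lifts $\tilde z_i\in Z_\infty(K_s)$. Let $\Sigma_i$ be a set of places of $L_i$ at which $z_i$ meets $E$, and suppose that for some $\epsilon>0$ and all $i$,
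\[
 \sum_{w\in\Sigma_i}\ord_w(z_i^*E)\ge\epsilon\deg z_i^*\cL\,.
\]
Let $\Omega_i$ be the set of labels of the specializations of $\tilde z_i$ at the places of $K_s$ above $\Sigma_i$. Let $\Omega\subset\Delta$ be a closed set such that, for each $a$, we have $\Omega_i\subset\Omega\Delta_a$ for large $i$. Then $\{\gamma\in G:\lambda\cdot\gamma\in\Omega\}$ has positive Haar measure.
\end{Lemma}

\begin{proof}
Fix $a$, and pass to a subsequence along which the image $\Omega'$ of $\Omega_i$ in $\Delta/\Delta_a$ is constant. Let $\mu$ be the measure of the set of $\gamma$ for which $\lambda\cdot\gamma$ maps into $\Omega'$. It suffices to give a positive lower bound for $\mu$ which is independent of $a$.

Let $\pi:Z'\to Z$ be the quotient of $Z_a$ by the stabilizer of $\Omega'$ in $G_a$. The group $\Gal(K_s/L_i)$ permutes the places above $\Sigma_i$, so it acts on $\tilde z_i$ through elements of $G$ which stabilize $\Omega_i$. Hence the image $z_i'$ of $\tilde z_i$ in $Z'$ is defined over $L_i$. The points with label in $\Omega'$ descend to an open and closed subscheme $E'\subset\pi^*E$. Put $r=\dim Z$. Counting connected components in $Z_a$ gives
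\[
 E'\cdot(\pi^*\cL)^{r-1}=\mu\,(\deg\pi)\,(E\cdot\cL^{r-1})\,.
\]
Also $\deg z_i'^*E'\ge\epsilon\deg z_i^*\cL$.

Fix an integer $M\ge2/\epsilon$ and an integer $b\ge1$ such that $\cL^b(E)$ is globally generated. For $0\le j<Ms$, the restriction of $\pi^*\cL^s(-jE')$ to $E'$ equals that of $\pi^*(\cL^s(-jE))$. It therefore embeds in the restriction of $\pi^*\cL^{(1+bM)s}$. So vanishing along $MsE'$ imposes at most
\[
 \frac{M(1+bM)^{r-1}\mu\,(\deg\pi)\,(E\cdot\cL^{r-1})}{(r-1)!}\,s^r+o(s^r)
\]
conditions on $\HH^0(Z',\pi^*\cL^s)$. This space has dimension $(\deg\pi)(\cL^r)s^r/r!+o(s^r)$.

A nonzero section vanishing along $MsE'$ cannot exist. By genericity it would be nonzero at $z'_i$ for large $i$, and then
\[
 \deg z_i^*\cL\ge M\deg z_i'^*E'\ge2\deg z_i^*\cL>0\,.
\]
We conclude that $\mu\ge(\cL^r)/\bigl(rM(1+bM)^{r-1}(E\cdot\cL^{r-1})\bigr)$.
\end{proof}

\subsection{An open image theorem}

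\begin{Proposition}\label{prop:open}
Let $x_i\in Y(K_s)$ be a generic sequence of admissible points with $[L_{x_i}:K]$ bounded. Then the image of $\Gal(K_s/L_{x_i})$ in $\Gamma$ is open for infinitely many $i$.
\end{Proposition}

\begin{proof}
We pass to subsequences freely. Write $L_i=L_{x_i}$ and $h_i=h(B_{x_i})$, and let $S_i$ be the set of bad places. The image $H_i\subset\Gamma$ depends, up to conjugacy, on a lift $\tilde x_i\in Y_\infty(K_s)$. Once the lifts are chosen, we may assume that the $H_i$ converge to a closed subgroup $H$. This means that for each $a$ we have $H_i\Delta_a=H\Delta_a$ for large $i$.

It suffices to show that $\fh=\Lie H\otimes\Ql$ equals $\fg$. For then $H$ is open in $\Gamma$, and its Frattini subgroup contains some $\Gamma\cap\Delta_a$. This forces $H_i=H$ for large $i$.

We use three simple facts.
\begin{enumerate}
\item[(i)] On a projective variety, the degree of any line bundle along a generic sequence is eventually at most a constant times the degree of a given big line bundle.
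\item[(ii)] If the preimage of a coset of $H$ under an $\ell$-adic analytic map to $\Delta$ has positive measure, then it has nonempty interior. This is because the zeros of a nonzero convergent power series have measure zero.
\item[(iii)] If $u\in\End(V)$ and $\gamma^{-1}u\gamma\in\fh$ for all $\gamma$ in a nonempty open subset of $\Gamma$, then $u$ lies in an ideal of $\fg$ contained in $\fh$. Indeed, differentiation shows that the span of these conjugates is stable under $\fg$, and hence under $\Gamma$.
\end{enumerate}

For $\sigma\ne1$ in $\Gal(L_i/K)$ and a place $w$ with uniformizer $\varpi$, put $i_w(\sigma)=\ord_w(\sigma\varpi-\varpi)$ if $\sigma w=w$, and $i_w(\sigma)=0$ otherwise. The sum $i(\sigma)=\sum_wi_w(\sigma)$ is a class function, and the different of $L_i/K$ has degree $\sum_{\sigma\ne1}i(\sigma)$. Since $L_i$ is the Galois closure of $K(x_i)$, every $\sigma\ne1$ has a conjugate which moves $x_i$. Lemma~\ref{lem:ar} and the Riemann--Hurwitz formula give
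\[
 h_i\ll\#S_i+\sum_{\sigma x_i\ne x_i}i(\sigma)\,.
\]
So we may assume, for some $\epsilon>0$, that one of the following two cases holds for all $i$.

\medskip
\noindent\emph{Case 1: $\#S_i\ge\epsilon h_i$.}
By (i) we have $\deg x_i^*D\ll h_i$. So $\ord_w(x_i^*D)$ is bounded for at least half of the $w\in S_i$. We may therefore fix a nonzero vector $(m_j)$ and sets $\Sigma_i\subset S_i$, with $\#\Sigma_i\gg h_i$, such that $\ord_w(x_i^*D_j)=m_j$ for all $j$ and all $w\in\Sigma_i$.

Let $Z$ be the normalized blow-up of the closure of $Y$ along its intersection with $\bigcap_{m_j>0}D_j$. After shrinking $\Sigma_i$ by a bounded factor, we may assume that all its places map to one connected component $E$ of the pullback of this intersection. Let $Z_\infty$ be the normalization of $Z$ in $Y_\infty$, so that $G=\Gamma$.

The covers $X_a$ have $\ell$-power degree. By Abhyankar's lemma they are split, \'etale locally on $\overline X$, by adjoining $\ell$-power roots of local equations $q_j$ of the $D_j$. Fix a generator of $\Z_\ell(1)$. At a point above $D_j$ of the normalization of $\overline X$ in $X_a$, its action on the roots of $q_j$ defines an inertia element $\theta_j\in\Delta/\Delta_a$. This element is locally constant above $D_j$, and the elements $\theta_j$ at a given point commute. Hence $\prod_j\theta_j^{m_j}$ defines a labelling for the action $\lambda\cdot\gamma=\gamma^{-1}\lambda\gamma$.

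The label of $\tilde x_i$ at a place above $\Sigma_i$ generates the image of inertia at that place. In particular it lies in $H_i$. By (i), Lemma~\ref{lem:tower} applies with $\Omega=H$. By (ii) and (iii), $\fh$ contains the ideal generated by $\log\lambda$. This ideal is $\fg$ by Lemma~\ref{lem:simple}(2).

\medskip
\noindent\emph{Case 2: there are $\sigma_i$ with $\sigma_ix_i\ne x_i$ and $i(\sigma_i)-\#S_i\ge\epsilon h_i$.}
Put $z_i=(x_i,\sigma_ix_i)$. We may assume that this sequence is generic in an irreducible subvariety of $Y\times Y$. This subvariety dominates the first factor and is not contained in the diagonal.

Blow up $\overline X\times\overline X$ along the $D_j\times D_j$. The diagonal lifts to a closed subscheme, the logarithmic diagonal \cite[\S1.1]{KS}. Let primes denote pullback from the second factor. The logarithmic diagonal is locally cut out by the functions $f'-f$, for $f$ regular on $\overline X$, together with the functions $q'_j/q_j-1$. So $z_i$ meets it at $w$ with multiplicity at least $i_w(\sigma_i)$ if $w\notin S_i$, and at least $i_w(\sigma_i)-1$ if $w\in S_i$. Let $\Sigma_i$ be the set of places where this lower bound is positive.

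Choose a normal projective model $Z$ of our subvariety which maps to the blow-up, and on which the logarithmic diagonal pulls back to a Cartier divisor. After shrinking $\Sigma_i$, we may assume that its places map to one connected component $E$ of this divisor, and that $\sum_{w\in\Sigma_i}\ord_w(z_i^*E)\gg h_i$. Let $Z_\infty$ be the normalization of $Z$ in a component of the pullback of $Y_\infty\times X_\infty$. Its group $G\subset\Gamma\times\Delta$ has open image in $\Gamma$.

We now define a labelling. On the strict henselization of $Z$ at a point of $E$, the two pullbacks of $X_a$ are canonically isomorphic away from the boundary. Indeed, both projections send the point to the same point of $\overline X$, near which $X_a$ is split by $\ell$-power roots $r_j$ of the $q_j$. Each $q'_j/q_j$ is a unit congruent to $1$. So a choice of roots $r_j$ determines unique roots $r'_j$ of the $q'_j$ with $r'_j/r_j\equiv1$, and this gives the isomorphism $\tau$. It is $\Delta$-equivariant and independent of the choices. It spreads out to an \'etale neighbourhood, where it agrees with the isomorphism attached to the nearby points of $E$.

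The cover $Z_\infty$ carries two tautological bases $y$ and $y'$. Define the label by $y'=\tau(y)\lambda$. This is a labelling for the action $\lambda\cdot(\gamma,\gamma')=\gamma^{-1}\lambda\gamma'$. After translating $Z_\infty$ by an element of $1\times\Delta$, we may assume that $1$ is a label.

Let $\tilde w$ be a place of $K_s$ above $w\in\Sigma_i$. Lift $\sigma_i$ to an element $\sigma_{\tilde w}$ of the inertia group of $\tilde w$ over $K$. If $w\in S_i$, then $i_w(\sigma_i)\ge2$, and we choose the lift in the wild inertia group. In that case $\sigma_{\tilde w}(r)/r\equiv1$ at $\tilde w$ for all $r\in K_s^\times$. In either case it follows that, at $\tilde w$,
\begin{equation}\label{eq:tau}
 \tau(\tilde x_i)=\sigma_{\tilde w}\tilde x_i\,.
\end{equation}
Fix one lift $\tilde\sigma_i\in\Gal(K_s/K)$ of $\sigma_i$, and write a lift of $z_i$ to $Z_\infty$ as $(\tilde x_i,\tilde\sigma_i\tilde x_i\delta_i)$ with $\delta_i\in\Delta$. Since $\sigma_{\tilde w}^{-1}\tilde\sigma_i$ fixes $L_i$, equation \eqref{eq:tau} shows that $\Omega_i\subset H_i\delta_i$. We may assume that $\delta_i\to\delta$.

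By (i), Lemma~\ref{lem:tower} applies with $\Omega=H\delta$. By (ii), $\gamma^{-1}\gamma'\in H\delta$ for all $(\gamma,\gamma')$ in a nonempty open subset of $G$. For such a point, for $(u,u')\in\Lie G$ and for small $s$, we get $\gamma^{-1}e^{-su}e^{su'}\gamma\in H$. Hence $\gamma^{-1}(u'-u)\gamma\in\fh$. By (iii), all the differences $u'-u$ lie in an ideal of $\fg$ which is contained in $\fh$.

Suppose that this ideal is proper. We will show that $\sigma_ix_i=x_i$, which is a contradiction. Choose a simple ideal $\fa$ in which every $u'-u$ has zero component. Let $e$ be the projector onto the sum of the constituents of $V$ on which $\fa$ acts nontrivially. By Lemma~\ref{lem:simple}(1) we have $u'e=eu$. Therefore
\begin{equation}\label{eq:e}
 \gamma'e=e\gamma\quad\text{for all }(\gamma,\gamma')\in G\,.
\end{equation}

Fix $i$ and a place $\tilde w$ above some $w\in\Sigma_i$, and drop the index $i$. Put $B=B_x$ and $B'=B_{\sigma x}$. Both are reduced, and $B_w=B'_w$ because $x$ and $\sigma x$ specialize to the same point of $\overline X$. Translate the lift of $z$ by an element of $G$ so that its label at $\tilde w$ is $1$. By \eqref{eq:tau}, the two bases then correspond under the map $\tau:T_\ell B\to T_\ell B'$ given by $\sigma_{\tilde w}$. We define $\tau$ on $T_{\ell'}B$ in the same way for every prime $\ell'\ne p$. It is the identity on $T_{\ell'}B_w$.

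Descend everything to a form $L_0$ of $L$ which is Galois over $\F_q(t)$. Take $q$ so large that $w$ is rational and the arithmetic monodromy of $Y$ commutes with $e$. The map $\tau$ commutes with the decomposition group of $\tilde w$ over $L_0$. Indeed, the commutator of $\sigma_{\tilde w}$ with an element of this group lies in the inertia group over $L_0$, and in the wild inertia group if $w$ is bad. So it acts trivially on $T_{\ell'}B$. The decomposition group and $\Gal(K_s/L)$ together generate $\Gal(K_s/L_0)$. By \eqref{eq:e} and the Tate conjecture,
\[
 e\in\End(B)\otimes\Ql\qquad\text{and}\qquad\tau e\in\Hom(B,B')\otimes\Ql\,.
\]

Specialization embeds both $\End(B)\otimes\Q$ and $\Hom(B,B')\otimes\Q$ in $\End(B_w)\otimes\Q$. Let $I$ be their intersection. An endomorphism of $B$ and its conjugate by $\sigma$ have the same specialization, so $I$ is a two-sided ideal of $\End(B)\otimes\Q$. The elements $e$ and $\tau e$ agree on $T_\ell B_w\otimes\Ql$, on which $\End(B_w)\otimes\Ql$ acts faithfully. Hence $e\in I\otimes\Ql$, and $I\ne0$. By simplicity $1\in I$. That is, some $\psi\in\Hom(B,B')\otimes\Q$ specializes to the identity of $B_w$.

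We claim that $\psi=\tau$ on $V_{\ell'}B$ for every $\ell'\ne p$. The difference $\psi-\tau$ commutes with the decomposition group, and it kills the inertia invariants $V_{\ell'}B_w$. So it factors through $V_{\ell'}B/V_{\ell'}B_w$, where inertia acts trivially and Frobenius has finite order. Its image therefore lies in the inertia invariants $V_{\ell'}B'_w$. No Frobenius eigenvalue on this space is a root of unity, so the image is zero.

It follows that $\psi$ respects the product decompositions, the principal polarizations and the level structures. It also follows that $p^b\psi$ is an isogeny for some $b\ge0$. Up to the polarizations $\psi^\vee$ equals $\psi^{-1}$, so both $\psi$ and $\psi^\vee$ specialize to isomorphisms at $w$. By Lemma~\ref{lem:rigid}, the least such $b$ is $0$. A homomorphism which respects principal polarizations is an isomorphism. Thus $\sigma x=x$, the required contradiction. Hence $\fh=\fg$.
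\end{proof}

\subsection{Completion of the proof}

Suppose that Theorem~\ref{thm:comp} is false. Then there are isogenies $A_i\to A'_i$ over fields $L_i$, of a fixed dimension, and places $w_i$, such that $\rho_i=c_{w_i}(A'_i)/c_{w_i}(A_i)$ satisfies $|\log\rho_i|\to\infty$. In particular we may assume that $A_i$ has bad reduction at $w_i$. By \eqref{eq:comp}, $\rho_i$ is unchanged when we enlarge $L_i$. It is also unchanged when we transport the kernel of $A_i\to A'_i$ along an isogeny of $p$-power degree.

Enlarge $L_i$, keeping its degree bounded, so that it is Galois over $K$ and the $\ell^2$-torsion of $A_i$, of $A'_i$ and of their duals is rational. By Lemma~\ref{lem:red} we may then assume that these four varieties are reduced. By Zarhin's trick, $(A_i\times A_i^\vee)^4$ and $(A'_i\times A_i'^\vee)^4$ have principal polarizations over $L_i$. With level structures, they define a point $x_i\in X(L_i)$, for the moduli space $X$ of the appropriate dimension.

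The variety $B_{x_i}$ is geometrically isogenous to $A_i^{16}$, so its endomorphism algebra is simple. It is reduced over $L_{x_i}\subset L_i$ by Lemma~\ref{lem:red}. Thus $x_i$ is admissible. By Noetherian induction, we may assume that the $x_i$ form a generic sequence in a smooth irreducible subvariety $Y\subset X$.

By Proposition~\ref{prop:open}, the image of $\Gal(K_s/L_{x_i})$ is open in $\Gamma$ for some $i$. An isogeny between the two factors of $B_{x_i}$ gives an isomorphism $V_\ell\cB_1\to V_\ell\cB_2$ on stalks which commutes with this open subgroup. It therefore commutes with $\Gamma$. Descend $Y$, $x_i$ and the isogeny to a finite field. The arithmetic fundamental group of $Y$ is generated by the geometric one and the image of the Galois group of the descended curve. So the isomorphism is equivariant for all of it. By the Tate conjecture there is an isogeny $\cB_1\to\cB_2$ over the generic point of $Y$. It extends over $Y$, since $Y$ is normal. Let $b$ be its degree.

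Specializing, we obtain for every $i$ an isogeny $(A_i\times A_i^\vee)^4\to(A'_i\times A_i'^\vee)^4$ of degree $b$. The maps which it induces on the cocharacter groups and on the lattices of the Raynaud uniformizations have index at most $b$. Dual abelian varieties have component groups of the same order. Hence $b^{-1}\le\rho_i^8\le b$ for all $i$. This contradicts the choice of the sequence and proves Theorem~\ref{thm:comp}. \qed

\end{document}
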